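\documentclass[aps,pre,preprint,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\EB}{\mathrm{EB}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Ar}{\mathcal{A}_r}

\begin{document}

\title{Sharp bounds on the ergodicity breaking of the absolute area under arbitrary resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the absolute area of a scaled Brownian motion with exponent $\beta$ when the time $\tau$ between resets has an arbitrary distribution. We prove that convex functions of the intervals of any renewal process have sub-Poissonian fluctuations. As a consequence, at every observation time the ergodicity breaking parameter obeys $(\kappa-1)R\le\EB\le\kappa R$, where $\kappa$ is fixed by the free motion and $R$ by the moments of the backward time. Both constants are optimal. From these bounds we obtain necessary and sufficient conditions for the ergodic regimes previously found for power-law resetting. EB tends to zero if and only if $t^{1+\beta}\Prob(\tau>t)\to0$. It stays bounded if and only if either this quantity is bounded or the mean area keeps the order it has without resetting. The known transition at tail exponent $\alpha=1+\beta$ is the case $q=2$ of a family of transitions at $\alpha=1+q\beta/2$, one for each moment order $q\ge1$. We also characterize all resetting laws for which the normalized time average converges to a Dirac delta.
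\end{abstract}

\maketitle

\section{Introduction}

Returning a diffusing particle to its starting point at random times can confine it and drive it to a non-equilibrium steady state \cite{EM11,EMS20}. The effect has been studied for many kinds of motion, among them scaled Brownian motion (SBM), whose mean square displacement grows as $t^\beta$ \cite{BCS19}. To decide whether one trajectory is representative of the ensemble, one needs time-integrated quantities such as the absolute area. Its mean, variance and large deviations were obtained for Brownian motion with Poissonian resetting in Ref.~\cite{HMMT19}. For general resetting, the area is a cumulative process in the sense of renewal theory. It therefore obeys a law of large numbers and a central limit theorem when the duration and the area of one period have enough moments \cite{Sm55,Za22,Ja23}. The necessity of such moment conditions was examined by Glynn and Whitt \cite{GW}.

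Broad distributions of the waiting time have been treated mainly through power-law tails with exponent $\alpha$. This is the setting for the known ergodic transitions of occupation times \cite{BFM23} and the scaling of general functionals \cite{MF25}. It is also the setting for the related anomalous moments of renewal-reward processes and L\'evy walks \cite{Ho22,Re14,VBB20}. The work closest to ours is that of M\'endez and Crist\'in \cite{MC26}. They computed the long time behavior of the ergodicity breaking (EB) parameter of the absolute area of SBM for Pareto waiting times with $0<\alpha<2$. They found that EB tends to a positive constant for $\alpha<1$, diverges for $1<\alpha<1+\beta$, and vanishes for $\alpha>1+\beta$.

Those results are asymptotic, concern one family of distributions, and exclude the borderline exponents. Here we remove the three restrictions. Our main result is a correlation inequality for arbitrary renewal processes, Eq.~\eqref{product}, which to our knowledge is new. It determines EB up to an optimal constant factor for every resetting law and every time, Eq.~\eqref{main}. We then obtain the asymptotic form of EB for a class of laws containing all those with finite mean, Eqs.~\eqref{EBasym} and \eqref{classical}. Finally, we find necessary and sufficient conditions for ergodicity, Eqs.~\eqref{iff0}, \eqref{iffb} and \eqref{iff1}.

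Section~\ref{sec:convex} proves the inequality, and Sec.~\ref{sec:measures} introduces the measures of ergodicity. Section~\ref{sec:area} treats the absolute area at finite and at long times. Sections~\ref{sec:regimes} and \ref{sec:delta} classify the resetting laws according to the moments and to the limiting distribution of the time average. Sections~\ref{sec:discussion} and \ref{sec:conclusions} contain a discussion and the conclusions. The standard theorems that we use are stated in the Appendix.

\section{Convex functionals under resetting}
\label{sec:convex}

Let the waiting times $\tau_1,\tau_2,\dots$ be independent and identically distributed (IID) in $(0,\infty)$, with survival probability $\varphi^*(t)=\Prob(\tau>t)$. We assume neither a density nor any finite moment. The resets occur at $T_k=\tau_1+\dots+\tau_k$, with $T_0=0$. Their number up to time $t$ is $N(t)$, and the backward time is $B(t)=t-T_{N(t)}$. The resets cut $[0,t]$ into pieces of length
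\begin{equation}
L_i(t)=\min\{\tau_i,(t-T_{i-1})^+\},
\end{equation}
where $z^+=\max(z,0)$. Thus the pieces are $\tau_1,\dots,\tau_N,B,0,0,\dots$. For a function $f\ge0$ with $f(0)=0$ we define
\begin{equation}
V_f(t)=\sum_i f(L_i(t)),\qquad G_f(t)=\av{V_f(t)},\qquad W_f(t)=\av{\sum_{i\le N(t)}f(\tau_i)} .
\end{equation}
The last quantity is the contribution of the completed periods. Suppose now that $f$ is convex. Then $f$ and $G_f$ are nondecreasing and $V_f(t)\le f(t)$. We want to bound the correlations between the terms of $V_f$.

We begin with a deterministic observation. Take two consecutive waiting times $a\le a'$ and exchange them, so that $a'$ comes first. Let $s$ be the observation time that remains when the pair begins. In either order the two pieces add up to $\min(s,a+a')$. After the exchange the first piece is $\min(s,a')$, which is at least as long as each of the two pieces before the exchange. No other piece changes. By convexity, moving the longer waiting time forward cannot decrease $V_f(t)$. This is the elementary transfer step of majorization theory \cite{MO}.

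Next fix $b\ge0$ with $\varphi^*(b)>0$, and call a waiting time long if it exceeds $b$. The sequence of waiting times has the form
\[
S_1,\ell_1,S_2,\ell_2,S_3,\ell_3,\dots,
\]
where the $\ell_j$ are the long times and each $S_j$ is a finite, possibly empty, run of short ones. The $S_j$ are IID, the $\ell_j$ are IID, and the two families are independent. Repeated exchanges turn this sequence into
\[
\ell_1,S_1,\ell_2,S_2,\ell_3,S_3,\dots
\]
without decreasing $V_f(t)$, and only finitely many of them affect $[0,t]$. In the new sequence, the part that follows $\ell_1$ is independent of $\ell_1$ and has the law of the original sequence. The new sequence is therefore distributed as the original one conditioned on $\tau_1>b$, and
\begin{equation}
\av{V_f(t)\,|\,\tau_1>b}\ge G_f(t).
\label{condition}
\end{equation}

Now take $0\le u\le t$ and note that
\[
G_f(t)-W_f(u)=\av{\sum_{i>N(u)}f(L_i(t))}.
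\]
Given $N(u)=k$ and $\tau_1,\dots,\tau_k$, the later waiting times form an IID sequence conditioned on its first term exceeding $u-T_k$. This sequence is observed during a time $t-T_k\ge t-u$. Equation~\eqref{condition} and the monotonicity of $G_f$ then give
\begin{equation}
G_f(t-u)\le G_f(t)-W_f(u).
\label{super}
\end{equation}

Let $f_1,\dots,f_k$ be nonnegative convex functions that vanish at zero. We can now show that, for every resetting law and every $t$,
\begin{equation}
\av{\sum_{i_1,\dots,i_k\ \mathrm{distinct}}\ \prod_{j=1}^k f_j\big(L_{i_j}(t)\big)}\le\prod_{j=1}^kG_{f_j}(t).
\label{product}
\end{equation}
For $k=1$ this is an identity, and we proceed by induction. Call the left-hand side $P(t)$, and call $P_j(t)$ the same quantity with $f_j$ omitted. We group the terms according to which function $f_j$ carries the smallest index. In a nonzero term that period ends at some time $u\le t$, and the process is renewed there. Hence
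\[
P(t)=\sum_j\int_{(0,t]}P_j(t-u)\,dW_{f_j}(u).
\]
The functions $g_j(u)=G_{f_j}(t)-W_{f_j}(u)$ are nonnegative, nonincreasing and right-continuous on $[0,t]$. The induction hypothesis and Eq.~\eqref{super} give $P_j(t-u)\le\prod_{l\ne j}g_l(u)$. Since $g_l(u)\le g_l(u^-)$, the product rule for Stieltjes integrals yields
\[
P(t)\le-\sum_j\int_{(0,t]}\prod_{l<j}g_l(u^-)\prod_{l>j}g_l(u)\,dg_j(u)=\prod_jg_j(0)-\prod_jg_j(t).
\]
As $g_j(0)=G_{f_j}(t)$, this proves Eq.~\eqref{product}. The inequality would be an equality if the lengths $L_i$ were the points of a Poisson process. In this sense the pieces are sub-Poissonian.

Consider finally a functional $Z_r(t)=\int_0^tU[x(t')]dt'$ with $U\ge0$. After each reset the motion starts as a fresh copy of the free process, independent of the resetting times. Let $f(t)$ and $\sigma^2(t)$ be the mean and the variance of the functional without resetting. Conditioning on the resetting times gives $\Var\,Z_r=G_{\sigma^2}+\Var\,V_f$. If the free ensemble average $\av{U[x(t)]}$ is nondecreasing, then $f$ is convex, and Eq.~\eqref{product} with $k=2$ gives $\Var\,V_f\le G_{f^2}$. Therefore
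\begin{equation}
G_{\sigma^2}(t)\le\Var\,Z_r(t)\le G_{\sigma^2+f^2}(t).
\label{general}
\end{equation}
Convexity cannot simply be dropped. For the Brownian occupation time of a bounded interval the right-hand side is $O(t)$, while the variance is of order $t^{2\alpha}$ for $1/2<\alpha<1$ \cite{BFM23}.

\section{Measures of ergodicity}
\label{sec:measures}

From now on $U[x]=|x|$, and the functional is the absolute area $\Ar(t)$. The time average of $|x|$ divided by its mean is $\eta(t)=\Ar(t)/\av{\Ar(t)}$. We measure its fluctuations by
\begin{equation}
\EB_q(t)=\av{|\eta(t)-1|^q},\qquad q\ge1 .
\end{equation}
The usual parameter is $\EB(t)=\EB_2(t)$. Since $\eta\ge0$ and $\av{\eta}=1$, we have $\EB_1=2\av{(1-\eta)^+}$. Thus $\EB_1\to0$ if and only if the distribution of $\eta$ converges to $\delta(\eta-1)$.

The resetting law will enter through its truncated moments
\begin{equation}
m_p(t)=\av{\min(\tau,t)^p}=p\int_0^tu^{p-1}\varphi^*(u)\,du .
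\end{equation}
With $\gamma=1+\beta/2$ we define
\begin{equation}
n(t)=\frac{t}{m_1(t)},\qquad \rho(t)=n(t)\varphi^*(t),\qquad w(t)=\frac{n(t)m_\gamma(t)}{t^\gamma}.
\end{equation}
The function $n$ is nondecreasing with $n(0^+)=1$, and $n(t)/t$ is nonincreasing. It estimates the mean number of pieces $M(t)=\av{N(t)+1}$, since $n\le M\le2n$ (see the Appendix). Accordingly, $\rho$ measures the chance of meeting a waiting time longer than $t$ during the observation. We shall see that $w$ measures the ratio of the mean areas with and without resetting.

We have $t^\gamma\varphi^*(t)\le m_\gamma(t)\le t^{\beta/2}m_1(t)$. For $0<\epsilon<1$ we also have $m_\gamma(t)\le(\epsilon t)^{\beta/2}m_1(t)+t^\gamma\varphi^*(\epsilon t)$. Hence
\begin{equation}
\rho(t)\le w(t)\le1,\qquad w(t)\le\epsilon^{\beta/2}+\rho(\epsilon t)/\epsilon .
\label{rhow}
\end{equation}
It follows that $\rho\to0$ is equivalent to $w\to0$, and that $\liminf\rho>0$ is equivalent to $\liminf w>0$. Every law with finite mean has $\rho\to0$.

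Below, limits are taken as $t\to\infty$ unless stated otherwise, and $\simeq$ means that the ratio of the two sides tends to one. The letter $c$ denotes positive constants, independent of time, that may change from line to line.

\section{Absolute area under arbitrary resetting}
\label{sec:area}

We take SBM with $\av{x(t)^2}=2K_\beta t^\beta$ and $\beta>0$. As in Ref.~\cite{MC26}, a reset restarts both the position and the diffusivity. By self-similarity, the free area up to time $t$ is distributed as $t^\gamma\xi$, where $\xi$ is the free area at unit time. The variable $\xi$ is positive and not constant, and all its moments $C_q=\av{\xi^q}$ are finite. For each fixed $t$ we may therefore write, in distribution,
\begin{equation}
\Ar(t)=\sum_iL_i(t)^\gamma\,\xi_i ,
\label{repr}
\end{equation}
with IID copies $\xi_i$ independent of the waiting times. We set $\kappa=C_2/C_1^2>1$. The constants $C_1$ and $C_2$ are given explicitly in Ref.~\cite{MC26}. For Brownian motion with diffusivity $D$ they are $C_1^2=16D/(9\pi)$ and $C_2=3D/4$, so that $\kappa=27\pi/64$.

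\subsection{Bounds at finite time}

Write $G_p$ for $G_f$ with $f(t)=t^p$. Since $L^p=p\int_0^Lu^{p-1}du$,
\begin{equation}
G_p(t)=p\int_0^t\av{B(u)^{p-1}}du .
\label{GB}
\end{equation}
The mean area is $\av{\Ar}=C_1G_\gamma$. Equation~\eqref{general} applies with $f(t)=C_1t^\gamma$ and $\sigma^2(t)=(C_2-C_1^2)t^{2\gamma}$. We conclude that, for every resetting law and every $t>0$,
\begin{equation}
(\kappa-1)R(t)\le\EB(t)\le\kappa R(t),\qquad R(t)=\frac{G_{2\gamma}(t)}{G_\gamma(t)^2}.
\label{main}
\end{equation}
The lower bound is an equality for periodic resetting, because the pieces are then deterministic. The optimality of the upper bound is proved in the next subsection.

Given $B(u)$, the position is Gaussian with variance $2K_\beta B(u)^\beta$. By Eq.~\eqref{GB}, $G_{2\gamma}$ is then proportional to the time integral of $\av{|x(u)|^{2+2/\beta}}_r$, where the subscript indicates the process with resetting. The scatter of the time averages is thus controlled by one-time ensemble averages. For Brownian motion $\av{x^4}_r=12D^2\av{B^2}$, and for any resetting law
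\begin{equation}
\frac{3}{16}-\frac{4}{9\pi}\le\frac{D\,\Var\,\Ar(t)}{\int_0^t\av{x(u)^4}_r\,du}\le\frac{3}{16}.
\label{BM}
\end{equation}

Higher moments are bounded in the same way. We expand the $k$th power of Eq.~\eqref{repr}, group equal indices and apply Eq.~\eqref{product}. This gives
\begin{equation}
\av{\Ar(t)^k}\le\sum_{\Pi}\prod_{J\in\Pi}C_{|J|}\,G_{|J|\gamma}(t),
\label{allmoments}
\end{equation}
where $\Pi$ runs over the partitions of $\{1,\dots,k\}$. The right-hand side is the $k$th moment of a compound Poisson variable with cumulants $C_jG_{j\gamma}(t)$.

To express the bounds through $\varphi^*$, we sum over the starting times of the pieces:
\begin{equation}
G_p(t)=\int_{[0,t]}m_p(t-u)\,dM(u)=\int_0^tM(t-u)\,dm_p(u).
\label{GM}
\end{equation}
In the last integral $(t-u)/m_1(t)\le M(t-u)\le2n(t)$. Integrating by parts and using $m_p(u)\ge(u/t)^pm_p(t)$, we obtain
\begin{equation}
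\frac{n(t)m_p(t)}{p+1}\le\frac{1}{m_1(t)}\int_0^tm_p(u)\,du\le G_p(t)\le2n(t)m_p(t).
\label{Gbounds}
\end{equation}
In particular, the ratio of $\av{\Ar(t)}$ to its free value $C_1t^\gamma$ lies between $w/(\gamma+1)$ and $2w$. Moreover, up to factors that depend only on $\beta$, $\EB(t)$ equals $m_1m_{2\gamma}/(t\,m_\gamma^2)$ at all times.

\subsection{Long time limit}

We now look for the laws that saturate the upper bound in Eq.~\eqref{main}. We work with a general order $q>1$, which will be needed in Sec.~\ref{sec:regimes}. Revealing the pairs $(\tau_i,\xi_i)$ one at a time decomposes $\Ar-\av{\Ar}$ into the martingale differences
\begin{equation}
Y_i=L_i^\gamma\xi_i-C_1\Delta_{s_i}(L_i),\qquad \Delta_s(x)=G_\gamma(s)-G_\gamma(s-x),
\label{mart}
\end{equation}
where $s_i=(t-T_{i-1})^+$. Given the past, the $q$th absolute moment of $Y_i$ is $d_q(s_i)$, where
\[
d_q(s)=\av{|X^\gamma\xi-C_1\Delta_s(X)|^q},\qquad X=\min(\tau,s).
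\]
Therefore
\begin{equation}
\sum_i\av{|Y_i|^q}=\int_{[0,t]}d_q(t-u)\,dM(u),
\label{sumY}
\end{equation}
and for $q=2$ this sum is $\Var\,\Ar(t)$.

We need to estimate $\Delta_s(X)$. Equation~\eqref{GM} and the subadditivity of $M$ give
\[
0\le\Delta_s(x)\le M(x)m_\gamma(s)\le2n(x)m_\gamma(s).
\]
For $s>0$, define the time scale $y=y(s)$ by
\begin{equation}
y^{q\gamma}/n(y)=m_{q\gamma}(s).
\label{y}
\end{equation}
The solution is unique, because the left-hand side increases continuously from $0$ to $\infty$. For $X>y$ we have $n(X)\le n(y)X/y$. Using $n\varphi^*\le1$ we find
\begin{align*}
\av{n(X)^q}&\le\av{n(\min(\tau,y))^q}+n(y)^q\av{(X/y)^{q\gamma}}\\
&=1+q\int_0^yn^{q-1}n'\varphi^*\,du+n(y)^{q-1}\le\frac{2q-1}{q-1}\,n(y)^{q-1}.
\end{align*}
For any $\lambda\ge1$, splitting at $X=\lambda y$ gives
\[
m_\gamma(s)\le m_\gamma(\lambda y)+\frac{m_{q\gamma}(s)}{(\lambda y)^{(q-1)\gamma}}
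\le\left[\lambda^\gamma w(\lambda y)+\lambda^{-(q-1)\gamma}\right]\frac{y^\gamma}{n(y)} .
\]
Combining these estimates with Eq.~\eqref{y},
\begin{equation}
\av{\Delta_s(X)^q}\le c\left[\lambda^\gamma w(\lambda y)+\lambda^{-(q-1)\gamma}\right]^qm_{q\gamma}(s),
\label{Delta}
\end{equation}
where $c$ depends only on $q$. The choice $\lambda=1$ shows that, for every resetting law,
\begin{equation}
d_q(s)\le c\,m_{q\gamma}(s),\qquad\sum_i\av{|Y_i|^q}\le c\,G_{q\gamma}(t).
\label{dq}
\end{equation}

Assume now that $\rho\to0$ and $\av{\tau^{2+\beta}}=\infty$, and set $q=2$. Then $y(s)\to\infty$ and $w\to0$. Letting first $s\to\infty$ and then $\lambda\to\infty$ in Eq.~\eqref{Delta} gives $\av{\Delta_s(X)^2}=o(m_{2\gamma}(s))$. Hence $d_2(s)\simeq C_2m_{2\gamma}(s)$. In Eqs.~\eqref{GM} and \eqref{sumY}, a fixed range $t-u\le s_0$ has mass at most $M(s_0)$, so it contributes a bounded amount. Since $G_{2\gamma}\to\infty$, we obtain $\Var\,\Ar\simeq C_2G_{2\gamma}$.

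When $\rho\to0$ we also have $M(t-u)=(t-u)/m_1(t)+o(n(t))$ uniformly in $u\in[0,t]$ (see the Appendix). Equations~\eqref{GM} and \eqref{Gbounds} then give
\begin{equation}
G_p(t)\simeq\frac{1}{m_1(t)}\int_0^tm_p(u)\,du .
\label{Gasym}
\end{equation}
Thus, for every law with $\rho\to0$ and $\av{\tau^{2+\beta}}=\infty$,
\begin{equation}
\EB(t)\simeq\kappa R(t)\simeq\kappa\,m_1(t)\,\frac{\int_0^tm_{2\gamma}(u)\,du}{\left[\int_0^tm_\gamma(u)\,du\right]^2}.
\label{EBasym}
\end{equation}
The ratio $\EB/R$ is unchanged when $\tau$ and $t$ are rescaled together. The constant $\kappa$ in Eq.~\eqref{main} therefore cannot be lowered at any fixed $t$.

The remaining case $\av{\tau^{2+\beta}}<\infty$ is classical \cite{Sm55,Ja23}. With $v=C_1\av{\tau^\gamma}/\av{\tau}$ one has
\begin{equation}
\EB(t)\simeq\frac{\av{(\tau^\gamma\xi-v\tau)^2}}{v^2\av{\tau}\,t}.
\label{classical}
\end{equation}
Together, Eqs.~\eqref{EBasym} and \eqref{classical} cover every law with finite mean, however irregular its tail.

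\section{Ergodic regimes}
\label{sec:regimes}

We next determine all the laws for which $\EB_q$ vanishes or stays bounded. The answer involves
\[
\Theta_q(t)=t^{1+q\beta/2}\varphi^*(t).
\]

We first derive a lower bound, valid for $q\ge1$. Fix the resetting times and let $L_{\max}$ be the longest piece. We average over the $\xi_i$ of all the other pieces and apply Jensen's inequality. This gives
\[
\av{|\Ar-\av{\Ar}|^q}\ge\av{L_{\max}^{q\gamma}}\,\inf_z\av{|\xi-z|^q},
\]
and the infimum is positive because $\xi$ is not constant. The events $\{T_k\le t/2,\ \tau_{k+1}>t\}$, $k\ge0$, are disjoint, and each implies $L_{\max}\ge t/2$. Their total probability is $M(t/2)\varphi^*(t)\ge\rho(t)/2$. Since $\av{\Ar}\le2C_1wt^\gamma$, we arrive at
\begin{equation}
\EB_q(t)\ge c\,\frac{\rho(t)}{w(t)^q}.
\label{lower}
\end{equation}

The functions $m_\gamma$ and $w=m_\gamma/(t^{\beta/2}m_1)$ are locally absolutely continuous. Almost everywhere they satisfy
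\begin{equation}
\frac{d\ln m_\gamma}{d\ln t}=\gamma\frac{\rho}{w},\qquad
\frac{d\ln w}{d\ln t}=\gamma\frac{\rho}{w}-\rho-\frac{\beta}{2}.
\label{flow}
\end{equation}
Let $q>1$ and suppose that $\EB_q$ is bounded for $t\ge t_1$. By Eq.~\eqref{lower}, $\rho\le\Lambda w^q$ for some $\Lambda>0$, and so
\[
\frac{d\ln w}{d\ln t}\le\gamma\Lambda w^{q-1}-\frac{\beta}{2},\qquad t\ge t_1 .
\]
Define $w_*$ by $\gamma\Lambda w_*^{q-1}=\beta/4$. There are two possibilities.

In the first, $w(t)\ge w_*$ for all $t\ge t_1$. Then $\liminf\rho>0$ by Eq.~\eqref{rhow}. Equation~\eqref{lower} shows that $\EB_q$ stays away from zero.

In the second, $w(t_2)<w_*$ for some $t_2\ge t_1$. Below $w_*$ the logarithmic derivative of $w$ is at most $-\beta/4$. Hence $w$ never returns to $w_*$, and $w(t)\le w_*(t/t_2)^{-\beta/4}$ for $t\ge t_2$. The first of Eqs.~\eqref{flow} now gives
\[
\ln\frac{m_\gamma(\infty)}{m_\gamma(t_2)}\le\gamma\Lambda\int_{t_2}^\infty w^{q-1}\frac{dt}{t}<\infty .
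\]
Thus $\av{\tau^\gamma}$ is finite, and $\rho/w^q\simeq\av{\tau}^{q-1}\Theta_q/\av{\tau^\gamma}^q$. By Eq.~\eqref{lower}, $\Theta_q$ is bounded, and it tends to zero if $\EB_q$ does.

We turn to the converse statements. Suppose first that $\liminf\rho>0$, so that $\av{\Ar}\ge c\,t^\gamma$. Minkowski's inequality at fixed resetting times, together with $\sum_iL_i^\gamma\le t^\gamma$, gives $\av{\Ar^q}\le C_qt^{q\gamma}$. Hence $\EB_q$ is bounded.

Suppose instead that $\Theta_q$ is bounded. Then $\av{\tau^\gamma}<\infty$, and $\av{\Ar}\simeq vt$ by Eq.~\eqref{Gasym}. We apply the martingale inequalities \eqref{burk} to Eq.~\eqref{mart}. By Eq.~\eqref{dq}, the sum of the conditional variances is at most $c\,m_{2\gamma}(t)[N(t)+1]$. Using Eqs.~\eqref{Gbounds} and \eqref{dq}, for large $t$ we get
\begin{equation}
\EB_q(t)\le c\,\frac{m_{q\gamma}(t)}{t^{q-1}}+c\left[\frac{m_{2\gamma}(t)}{t}\right]^{q/2},
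\end{equation}
where the second term is present only for $q>2$. Now $m_{q\gamma}(t)=q\gamma\int_0^tu^{q-2}\Theta_q(u)\,du$. The first term is therefore bounded, and it tends to zero if $\Theta_q$ does. The second term tends to zero, because for $q>2$ a bounded $\Theta_q$ implies $\Theta_2\to0$.

We have proved that, for every resetting law and every $q>1$,
\begin{align}
\EB_q(t)\to0&\iff t^{1+q\beta/2}\varphi^*(t)\to0,
\label{iff0}\\
\EB_q(t)=O(1)&\iff t^{1+q\beta/2}\varphi^*(t)=O(1)\ \text{ or }\ \liminf\rho(t)>0 .
\label{iffb}
\end{align}
The two alternatives in Eq.~\eqref{iffb} exclude each other. The mean area grows linearly in the first and is of order $t^{1+\beta/2}$ in the second. Any other growth of the mean area forces an unbounded EB.

The critical laws for $q=2$ can be identified as well. If $\Theta_2\to\theta\in(0,\infty)$, then $m_{2\gamma}\simeq2\gamma\theta t$, and Eq.~\eqref{EBasym} gives
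\begin{equation}
\lim_{t\to\infty}\EB(t)=\frac{\kappa\gamma\av{\tau}}{\av{\tau^\gamma}^2}\,\theta .
\label{critical}
\end{equation}
Conversely, let $\av{\tau}<\infty$ and let EB have a finite positive limit. Then $\av{\tau^\gamma}<\infty$ by Eq.~\eqref{iffb}, and $\av{\tau^{2\gamma}}=\infty$ by Eq.~\eqref{classical}. Equation~\eqref{EBasym} gives $\int_0^tm_{2\gamma}\,du\simeq\gamma\theta t^2$ for some $\theta>0$. By the monotone density theorem, $m_{2\gamma}\simeq2\gamma\theta t$. A second application, in the variable $t^{2\gamma}$, gives $\Theta_2\to\theta$. With a finite mean waiting time, EB therefore has a finite positive limit if and only if $\varphi^*(t)\simeq\theta t^{-1-\beta}$ for some $\theta>0$.

\section{Limiting distribution of the time average}
\label{sec:delta}

It remains to treat $q=1$, that is, the convergence of the distribution of $\eta$ to $\delta(\eta-1)$. We use truncation, as in the classical weak law of large numbers \cite{Feller}.

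Suppose for the moment that $m_\gamma$ is slowly varying, meaning that $m_\gamma(2t)\simeq m_\gamma(t)$. Then $m_\gamma$ grows more slowly than any power. Since $\varphi^*\le m_\gamma/t^\gamma$, the mean waiting time is finite, and Eq.~\eqref{Gasym} gives $\av{\Ar}\simeq C_1t\,m_\gamma(t)/\av{\tau}$. For $0<\nu<1$ we set
\[
\zeta_i=\min(\tau_i,t^\nu)^\gamma\xi_i,\qquad h_\nu(t)=\frac{m_\gamma(t^\nu)}{m_\gamma(t)}\le1 .
\]

Take first $\nu<1/\gamma$ and $k=\lfloor(1-\epsilon)t/\av{\tau}\rfloor$. With probability tending to one $N(t)\ge k$, and then $\Ar\ge\sum_{i\le k}\zeta_i$. This sum has mean $kC_1m_\gamma(t^\nu)$. Its relative variance is at most $\kappa t^{\nu\gamma}/[k\,m_\gamma(t^\nu)]$, which tends to zero. Hence, for every small $\epsilon>0$,
\begin{equation}
\Prob\left[\eta\ge(1-2\epsilon)h_\nu\right]\to1,\qquad\nu<1/\gamma .
\label{below}
\end{equation}

Take next $\nu>1/\gamma$. The probability that one of $\tau_1,\dots,\tau_{N+1}$ exceeds $t^\nu$ is at most $M(t)\varphi^*(t^\nu)$, which tends to zero. Outside that event, $\eta$ is at most $\eta'=\sum_{i\le N+1}\zeta_i/\av{\Ar}$. By Wald's identity,
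\begin{equation}
\Prob(\eta\le\eta')\to1,\qquad\av{\eta'}\simeq h_\nu,\qquad\nu>1/\gamma .
\label{above}
\end{equation}

If $h_\nu\to1$ for one $\nu\in(0,1)$, then by iteration and monotonicity it does so for all of them. This happens exactly when $m_\gamma(t^2)\simeq m_\gamma(t)$. Under this condition $m_\gamma$ is slowly varying, and Eq.~\eqref{below} gives $\EB_1=2\av{(1-\eta)^+}\to0$.

Conversely, let $\EB_1\to0$. Equations~\eqref{lower} and \eqref{flow} give $d\ln m_\gamma/d\ln t\to0$, so $m_\gamma$ is slowly varying. As $\eta\to1$ in probability, Eq.~\eqref{above} requires $\liminf\av{\eta'}\ge1$, and thus $h_\nu\to1$. For every resetting law we have therefore shown that
\begin{equation}
\eta(t)\to1\ \text{in probability}\iff m_\gamma(t^2)\simeq m_\gamma(t).
\label{iff1}
\end{equation}
The condition holds when $\av{\tau^\gamma}<\infty$, in agreement with the known strong law \cite{Za22}. It also holds when $m_\gamma$ diverges like $\ln\ln t$.

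It fails for a Pareto law with $\alpha=\gamma$, where $m_\gamma$ grows like $\ln t$ and $h_\nu\to\nu$. In that case we let $\nu$ approach $1/\gamma$ from both sides. By Eq.~\eqref{below}, $\eta$ has asymptotically no mass below $1/\gamma$. By Eq.~\eqref{above}, it is bounded with high probability by a variable whose mean is arbitrarily close to $1/\gamma$. Markov's inequality then gives
\begin{equation}
\eta(t)\to\frac{2}{2+\beta}\quad\text{in probability},\qquad\alpha=1+\frac{\beta}{2}.
\label{fraction}
\end{equation}
At this exponent typical trajectories agree with one another, but they give only a fixed fraction of the ensemble mean.

\section{Discussion}
\label{sec:discussion}

To compare with Ref.~\cite{MC26}, take $\varphi^*(t)=(t_0/t)^\alpha$ for $t>t_0$. For $\alpha<1$ one has $\rho\to1-\alpha$, which is the second alternative in Eq.~\eqref{iffb}. For $\alpha\ge1$ one has $\rho\to0$, and Eqs.~\eqref{EBasym} and \eqref{classical} apply. In the range $1+\beta/2<\alpha<2+\beta$ we find
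\begin{equation}
\EB(t)\simeq\frac{\kappa\,(2+\beta)(\alpha-1-\beta/2)^2}{\alpha(\alpha-1)(2+\beta-\alpha)(3+\beta-\alpha)}\left(\frac{t}{t_0}\right)^{1+\beta-\alpha}.
\label{pareto}
\end{equation}
For $\alpha<1+\beta$ this reproduces the leading term found in Ref.~\cite{MC26}. It also gives the value at the transition and the rate of decay in the ergodic phase. All the regimes are collected in Table~\ref{tab}.

\begin{table}[t]
\caption{\label{tab}Long time behavior for Pareto resetting, with $\gamma=1+\beta/2$. The limit of EB in the first row is taken from Ref.~\cite{MC26}.}
\begin{ruledtabular}
\begin{tabular}{lll}
Exponent & $\EB(t)$ & $\eta\to1$ in probability\\
\hline
$0<\alpha<1$ & positive constant & no\\
$\alpha=1$ & $\kappa\beta^2\ln(t/t_0)/[4(1+\beta)]$ & no\\
$1<\alpha<\gamma$ & $\propto t^{\alpha-1}$ & no\\
$\alpha=\gamma$ & $2\kappa(t/t_0)^{\beta/2}/[\gamma(\gamma^2-1)\ln^2(t/t_0)]$ & no, $\eta\to1/\gamma$\\
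$\gamma<\alpha<1+\beta$ & diverges, Eq.~\eqref{pareto} & yes\\
$\alpha=1+\beta$ & $\kappa\beta(2+\beta)/[8(1+\beta)]$ & yes\\
$1+\beta<\alpha<2+\beta$ & vanishes, Eq.~\eqref{pareto} & yes\\
$\alpha=2+\beta$ & $\propto t^{-1}\ln t$ & yes\\
$\alpha>2+\beta$ & $\propto t^{-1}$ & yes\\
\end{tabular}
\end{ruledtabular}
\end{table}

The table shows that two common tests of ergodicity, a vanishing EB and a delta-shaped limiting distribution, are not equivalent for the absolute area. For $1+\beta/2<\alpha<1+\beta$ the distribution of $\eta$ converges to $\delta(\eta-1)$ although EB diverges. The divergence comes from rare trajectories that contain a piece of length comparable to $t$, as in Eq.~\eqref{lower}. Each moment order gives these trajectories a different weight, and $\EB_q\to0$ exactly when $\alpha>1+q\beta/2$.

Within $\alpha<2$, the restriction of the ergodic phase to subdiffusion reported in Ref.~\cite{MC26} is thus tied to the choice $q=2$. For $q=1$ the ergodic phase exists for every $\beta<2$.

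The criterion \eqref{iff0} is not a moment condition. For example, $\varphi^*(t)\simeq c/(t^{1+\beta}\ln t)$ gives $\EB\to0$. Yet $\av{\tau^{1+\beta}}$ is infinite for this law, and so is the stationary mean square displacement.

\section{Conclusions}
\label{sec:conclusions}

A rearrangement of the waiting times shows that convex functionals of any renewal process are sub-Poissonian. For the absolute area of SBM this gives optimal two-sided bounds on EB, valid for every resetting law and every observation time, and upper bounds on all the moments. We have also found the exact conditions under which the fluctuations of any order $q\ge1$ vanish and, for $q>1$, those under which they stay bounded.

The properties of SBM entered these results only through Eq.~\eqref{repr}. They therefore hold for any nonnegative additive functional whose free value is distributed as $t^\gamma\xi$ with $\gamma>1$, provided $\xi$ is not constant and has finite moments. One then reads $\beta$ as $2(\gamma-1)$. Examples are the absolute area of fractional Brownian motion and the time integrals of $|x|^p$, $p>0$, for SBM in any dimension.

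One question remains open. When $\liminf\rho>0$ we have shown that EB stays between two positive constants, but we have not characterized the laws in this class for which it converges.

\appendix

\section{Standard results}

\textit{Renewal function.} Let $M(t)=\sum_{k\ge0}\Prob(T_k\le t)$, with $M=0$ for $t<0$. Then $M(u+x)-M(u)\le M(x)$ for all real $u$ and $x\ge0$, and every closed interval of length $x$ has $dM$-mass at most $M(x)$ \cite{Feller}. Erickson's bound $n\le M\le2n$ \cite{Er73} follows from Wald's identity, because $\sum_{i\le N+1}\min(\tau_i,t)$ lies in $[t,2t]$ and has mean $M(t)m_1(t)$. If $\av{\tau}<\infty$, then $N(t)/t\to1/\av{\tau}$ almost surely, with convergence of all moments \cite{Gut}.

If $\rho=d\ln m_1/d\ln t$ tends to zero, then $m_1$ is slowly varying, and in that case $M(t)\simeq n(t)$ \cite{Er70,BGT}. Consequently $M(xt)/n(t)\to x$ for $0<x\le1$. By monotonicity the convergence is uniform on $[0,1]$.

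\textit{Martingale inequalities.} Let $Y_i$ be martingale differences, and let $Q$ be the sum of their variances conditioned on the past. Then \cite{Bu73}
\begin{equation}
\av{\Big|\sum_iY_i\Big|^q}\le
\begin{cases}
c\sum_i\av{|Y_i|^q},&1<q\le2,\\
c\sum_i\av{|Y_i|^q}+c\av{Q^{q/2}},&q>2,
\end{cases}
\label{burk}
\end{equation}
where $c$ depends only on $q$.

\textit{Monotone density theorem.} If $g$ is monotone and $\int_0^tg(u)\,du\simeq at^p$ with $a,p>0$, then $g(t)\simeq apt^{p-1}$ \cite{BGT}.

\end{document}
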